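\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\HH}{\mathsf H}
\newcommand{\D}{\mathsf D}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Time}{\mathsf{Time}}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Lor}{\mathsf{Lor}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lip}{\Phi_{\mathrm{Lip}}}
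\newcommand{\Sym}{\Phi_{\mathrm{sym}}}

\title{Tight Conditions for Unified Equivalences\\ between Hardness and Pseudoentropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pseudoentropy characterizations equate the hardness of predicting a label with the extra entropy that the label appears to have. Hu and Vadhan (2025) showed that one efficient simulator can witness this equivalence for a whole family of entropy notions over $L$ labels, provided that the convex functions defining them have bounded and efficiently computable subgradients. We replace this hypothesis by one that is necessary and sufficient. Polynomial-size simulators exist if and only if the \emph{values} of the functions can be approximated by polynomial-size circuits. The subgradients may be unbounded and hard to compute.

We also determine the cost of making no efficiency assumption at all. For the family of all Lipschitz entropy notions and error $\eps$, the simulator needs size $\Theta(1/\eps)^{L/2}$, up to polynomial factors. The previous bounds were $O(1/\eps)^{L+1}$ and $2^{\Omega(L)}$. For the Lipschitz entropy notions that are invariant under renaming the labels, the cost is polynomial when $\eps=\Omega(1/\log L)$, and it is $\exp(\Theta(\sqrt{(\log L)/\eps}))$ from this threshold down to $\eps=1/L$.
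\end{abstract}

\section{Introduction}

\subsection{Background on Pseudoentropy Characterizations}

A label $Y$ that is hard to predict from an observation $X$ should look random to an efficient observer of $X$, and conversely. Yao \cite{Yao} proved this for labels that are as hard to predict as possible. Vadhan and Zheng \cite{VZ,Zheng} gave quantitative versions for Shannon entropy and min-entropy, when the number $L$ of labels is polynomially bounded. Zheng \cite{Zheng} also treated the entropy $\HH_\ph$ and the Bregman divergence $\D_\ph$ defined by a differentiable, strictly convex function $\ph$ on the simplex. Casacuberta, Dwork, and Vadhan \cite{CDV} derived results of this kind from multicalibration, at a cost exponential in $L$. Hu and Vadhan unified these lines of work.

\begin{theorem}[\cite{HV}, informally stated]\label{thm:hv}
Let $\Phi$ be a family of convex functions whose subgradients are bounded and can be approximated by small circuits. For every pair $(X,Y)$ there is a label $Z$, whose distribution given $X$ is computed by a small circuit, such that $(X,Z)$ is computationally indistinguishable from $(X,Y)$ and
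\[
\HH_\ph(Z|X)-\HH_\ph(Y|X)\ \ge\ \D_\ph\big((X,Y)\,\|\,(X,Z)\big)-\eps\qquad\text{for every }\ph\in\Phi .
\]
\end{theorem}

We call such a $Z$ a \emph{universal simulator}. If no efficient predictor comes close to $Y$ in $\D_\ph$, then $Z$ certifies that $Y$ has a large pseudoentropy gap, and one $Z$ does this for every $\ph$.

Some hypothesis on $\Phi$ is needed. Hu and Vadhan construct a single Lipschitz $\ph$ that forces size $2^{\Omega(L)}$. Their Multicalibration Theorem handles all Lipschitz $\ph$ at an additive cost of $O(1/\eps)^{L+1}$. This leaves three questions. Which hypothesis is the right one? What is the true cost of having none? And since their hard function is not invariant under renaming the labels, while the usual entropies are, can symmetry take the place of efficiency?

\subsection{Our Contributions}

We answer all three questions in the nonuniform model.
\begin{itemize}
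\item \textbf{A necessary and sufficient hypothesis.} Universal simulators of polynomial size exist exactly when the values of the functions in $\Phi$ can be approximated by polynomial-size circuits (Theorem~\ref{thm:main}). The functions need only have bounded range, and the simulator works for every choice of subgradients. The dependence on the distinguisher size $T$ remains $O(T\log L/\eps^2)$.
\item \textbf{The optimal exponent without any efficiency assumption.} One simulator of size $\poly(L/\eps)\cdot(T+O(1/\eps)^{L/2})$ is universal for all Lipschitz functions. This halves the exponent given by multicalibration. The new exponent is optimal up to an additive constant (Theorem~\ref{thm:lip}).
\item \textbf{A sharp threshold for symmetric entropies.} For all symmetric Lipschitz functions at once, however hard they are to compute, size $\poly(L/\eps)\cdot(T+\exp(O(\sqrt{(\log L)/\eps})))$ suffices. We prove a matching lower bound (Theorem~\ref{thm:sym}). Thus symmetry can replace efficiency precisely when $\eps=\Omega(1/\log L)$.
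\end{itemize}
We have not optimized the $\poly(L/\eps)$ factors. When the hypothesis of Theorem~\ref{thm:hv} holds, the bound of \cite{HV} is smaller than ours by such a factor. In the last two results the coefficient of $T$ is $\poly(L/\eps)$ rather than $O(\log L/\eps^2)$. We do not treat uniform algorithms.

Two recent papers are close to this one. Gopalan, Prabhakaran, and Tankala \cite{GPT} characterize pseudoentropy through the duality between entropy maximization and loss minimization. Rivkin, Okoroafor, and Kim \cite{ROK} study the \emph{sample} complexity of multiclass omniprediction. They randomize predictions to turn covers of concave functions into covers of their gradients, which gives the exponent $L-1$ for $L\ge4$. They also prove that proper calibration together with one multiaccuracy test needs $\Omega_L(\eps^{-(L+2)/2})$ samples. The lower bound in Theorem~\ref{thm:lip} is a circuit-size counterpart of that result, so the main new content of that theorem is its upper bound. We credit further techniques in Section~\ref{sec:idea}.

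\subsection{Example Application}

Consider all \emph{trace-form} functions $\ph(v)=\sum_y f(v_y)$, where $f:[0,1]\to\R$ is any convex function, scaled so that $|\ph|\le1$. They include Shannon entropy and the Tsallis entropies of every positive order. Many have unbounded gradients, and $f$ need not even be computable.

Subtracting an affine function from $f$ changes $\ph$ by a constant and makes $f(0)=f(1)=0$. Then $f\le0$ and $f(t)+f(1-t)\ge-2$, so $|f|\le2$. A table of the values of $f$ at the multiples of $\delta$ now evaluates $\ph$ to accuracy $\delta$ with $\poly(L/\delta)$ gates. By Theorem~\ref{thm:main}, a single simulator of size $O(T\log L/\eps^2)+\poly(L/\eps)$ is universal for all trace-form entropies.

\section{Technical Overview}

\subsection{Notation}

We use the functional notation of \cite{HV}. Let $L\ge2$, let $\Delta_L$ be the simplex of distributions on $[L]$, let $e_y$ be its vertices, and let $u$ be its center. A pair $(X,Y)$ is given by a distribution $\mu$ on $\zo^n$ and a function $g^*:\zo^n\to\Delta_L$. For vector-valued functions we write $\ip gh=\E_{x\sim\mu}\ip{g(x)}{h(x)}$.

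Circuits are Boolean, numbers are written in binary fixed point, and each output bit counts as a gate. The class $\Time(T)$ consists of the functions into $\Delta_L$ computed by circuits of size at most $T$. The class $\Ind(g^*;T,\eps)$ consists of all $s:\zo^n\to\Delta_L$ with $|\ip{s-g^*}f|\le\eps$ for every \emph{distinguisher} $f:\zo^n\to[-1,1]^L$ of size at most $T$. We assume $n\le T$ and $0<\eps\le1/2$. All constants, including those in $\poly$, are absolute.

\begin{definition}
An \emph{entropy function} is a convex function $\ph:\Delta_L\to[-1,1]$, together with a choice of subgradient $\nabla\ph(v)$ at each point that has one. Put
\[
\HH_\ph(g)=-\E_{x\sim\mu}\ph(g(x)),\qquad
\D_\ph(g^*\|g)=\HH_\ph(g)-\HH_\ph(g^*)-\ip{g^*-g}{\nabla\ph\circ g}\ \ge 0 .
\]
We call $\ph$ \emph{Lipschitz} if $\nabla\ph(v)$ exists and lies in $[-1,1]^L$ for all $v\in\Delta_L$. We call it \emph{symmetric} if $\ph(\Pi v)=\ph(v)$ and $\nabla\ph(\Pi v)=\Pi\nabla\ph(v)$ for every permutation matrix $\Pi$. Let $\Lip$ be the family of all Lipschitz entropy functions, and let $\Sym\subseteq\Lip$ consist of the symmetric ones.
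\end{definition}

Adding a constant to $\ph$ affects nothing below. A convex function with subgradients in $[-1,1]^L$ varies by at most $2$ on $\Delta_L$, so $\Lip$ is the class considered in \cite{HV} with the efficiency assumption removed. If a Lipschitz $\ph$ has permutation-invariant values, averaging its subgradients over permutations makes it symmetric.

\begin{definition}
A function $s\in\Ind(g^*;T,\eps)$ is a \emph{$(T,\eps)$-universal simulator} for $\Phi$ if
\begin{equation}\label{eq:goal}
\HH_\ph(s)-\HH_\ph(g^*)\ge\D_\ph(g^*\|s)-\eps\qquad\text{for every }\ph\in\Phi .
\end{equation}
Let $\Sim(\Phi;T,\eps)$ be the least $T'$ such that, for all $n\le T$, $\mu$ and $g^*$, there is such a simulator in $\Time(T')$.
\end{definition}

In this notation, the forward direction of the main theorem of \cite{HV} states that
\[
\Sim(\Phi;T,\eps)\le O\big((T+T_\Phi)\log L/\eps^2\big)+L\cdot\poly(1/\eps,\log L)
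\]
if $\Phi\subseteq\Lip$ and each $\nabla\ph$ is computed to $\ell_\infty$ accuracy $\eps/4$ in size $T_\Phi$.

\begin{definition}
For a power of two $\delta\le1/2$, let $\cG_\delta$ be the set of points of $\Delta_L$ whose coordinates are multiples of $\delta$. Let $\Val(\Phi;\delta)$ be the least $S$ such that every $\ph\in\Phi$ has a circuit of size $S$ which, on each $v\in\cG_\delta$ with positive coordinates, outputs a multiple of $\delta$ within $\delta$ of $\ph(v)$.
\end{definition}

\subsection{Formal Statement of Results}

\subsubsection{A Necessary and Sufficient Condition}

\begin{theorem}\label{thm:main}
Let $\Phi$ be any family of entropy functions.
\begin{enumerate}
\item For every $T$ and $\eps$, and a suitable $\delta=\Theta((\eps/L)^5)$,
\[
\Sim(\Phi;T,\eps)\le O\!\left(\frac{T\log L}{\eps^2}\right)+\poly(L/\eps)\cdot\Val(\Phi;\delta).
\]
One simulator works for all choices of subgradients.
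\item For every power of two $\delta\le 1/2$, and a suitable $T_0=O(L\log(1/\delta))$,
\[
\Val(\Phi;\delta)\le\poly(L/\delta)\cdot\Sim(\Phi;T_0,\delta^4/2^{12}).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $\Phi_L$ be a family of entropy functions for each $L$. Then $\Sim(\Phi_L;T,\eps)$ is bounded by a polynomial in $T$, $L$ and $1/\eps$ if and only if $\Val(\Phi_L;\delta)$ is bounded by a polynomial in $L$ and $1/\delta$.
\end{corollary}

Circuits for bounded subgradients give circuits for values, by Riemann sums along a segment. So the corollary contains the forward direction of the theorem of \cite{HV} in the polynomial regime. The containment is strict even for Lipschitz functions.

\begin{example}\label{ex}
Let $L$ be a large power of two. Let $x$ range over the subsets of $\{3,\dots,L\}$ of size $L/2$, choose $b(x)\in\{1,2\}$ at random, and put
\[
\ph(v)=\max_x\Big(v_{b(x)}+2^{-L}\sum_{y\in x}v_y\Big).
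\]
This function is within $2^{-L}$ of $\max\{v_1,v_2\}$ and has fewer than $2^L$ pieces. Hence $\Val(\{\ph\};\delta)\le\poly(L/\delta)$ for every $\delta$. Let $v^x$ be the average of $u$ and the uniform distribution on $x$. Only the piece indexed by $x$ is active at $v^x$, so $\nabla\ph(v^x)$ reveals $b(x)$. By counting, with high probability $2^{\Omega(L)}$ gates are needed to approximate the gradient.
\end{example}

The theorem of \cite{HV} also has a reverse direction, which bounds the pseudoentropy gap by $\D_\ph(g^*\|g)$ for every efficient $g$. Without circuits for the gradient this is false as stated. In Example~\ref{ex}, take $\mu$ uniform, $g^*(x)=e_{b(x)}$ and $g(x)=v^x$. Then $\D_\ph(g^*\|g)=0$, while the constant $(e_1+e_2)/2$ is indistinguishable from $g^*$ and has entropy larger by $1/2$. Both directions do hold once predictions are slightly perturbed.

\begin{theorem}\label{thm:reverse}
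For every $\eps$ there is a randomized map $R_\xi$, independent of $\Phi$, that has size $\poly(L/\eps)$ and moves each point of $\Delta_L$ by at most $\eps$ in $\ell_1$, with the following property. Write $\widetilde\D_\ph(g^*\|g)=\E_\xi\D_\ph(g^*\|R_\xi\circ g)$. Let $\delta$ and $T'$ be the accuracy and the size bound in Theorem~\ref{thm:main}(1), and let $T''=T+\poly(L/\eps)\Val(\Phi;\delta)$. Then for all $\mu$, $g^*$ and $\ph\in\Phi$, with a constant $c>0$,
\begin{align}
\sup_{s\in\Ind(g^*;T,\eps)}\HH_\ph(s)-\HH_\ph(g^*)&\ge\min_{g\in\Time(T')}\widetilde\D_\ph(g^*\|g)-\eps,\label{eq:fwd}\\
\sup_{s\in\Ind(g^*;T'',c\eps^2/L)}\HH_\ph(s)-\HH_\ph(g^*)&\le\min_{g\in\Time(T)}\widetilde\D_\ph(g^*\|g)+\eps.\label{eq:rev}
\end{align}
\end{theorem}

\subsubsection{Optimal Bounds without Efficiency Assumptions}

\begin{theorem}\label{thm:lip}
There are constants $C,c>0$ such that
\[
\frac{(c/\eps)^{(L-1)/2}}{\log(1/\eps)}\ \le\ \Sim(\Lip;T,\eps)\ \le\ \poly(L/\eps)\cdot\Big(T+(C/\eps)^{L/2}\Big),
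\]
where the lower bound assumes $T\ge CL\log(1/\eps)$.
\end{theorem}

\begin{theorem}\label{thm:sym}
There are constants $C,c>0$ such that
\[
\Sim(\Sym;T,\eps)\le\poly(L/\eps)\cdot\Big(T+e^{C\sqrt{(\log L)/\eps}}\Big).
\]
If $1/L\le\eps\le c/\log L$ and $T\ge CL\log L$, then $\Sim(\Sym;T,\eps)\ge e^{c\sqrt{(\log L)/\eps}}$.
\end{theorem}

So when $T\ge CL\log L$ and both $T$ and $1/\eps$ are polynomial in $L$, the family $\Sym$ has polynomial-size universal simulators if and only if $\eps=\Omega(1/\log L)$. Each of the two lower bounds uses a single function $\ph$ and a single distinguisher.

The simulators in Theorems~\ref{thm:main}, \ref{thm:lip} and~\ref{thm:sym} also have nearly maximal entropy. If $T'$ is the stated upper bound, then $\HH_\ph(s')\le\HH_\ph(s)+\eps$ for every $\ph$ in the family and every $s'\in\Ind(g^*;T',c\eps^2/L)$. See Lemma~\ref{lem:scheme}.

\subsection{Proof Idea: Randomized Rounding of a Calibrated Simulator}\label{sec:idea}

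Hu and Vadhan observe that \eqref{eq:goal} is equivalent to
\begin{equation}\label{eq:cal}
\ip{s-g^*}{\nabla\ph\circ s}\le\eps ,
\end{equation}
a weighted calibration condition in the sense of \cite{GKSZ}. They achieve it by boosting, with $\nabla\ph$ as one of the tests. We cannot evaluate this test.

Instead we boost an intermediate function $p$ against efficient tests, and then round $p(x)$ to a random point $s$. The rounding should be nearly unbiased. It should make the gradient at $s$ accessible to a small circuit. Finally, it should not be overconfident, meaning that $\ip{s-p(x)}{\nabla\ph(s)}$ is small on average. Section~\ref{sec:scheme} shows that any such rounding can be made deterministic by hashing, a device used for simulators in \cite{TTV,JP}. We then design three roundings.

For Theorem~\ref{thm:main} we add a small random shift, after which all subgradients are usually close to finite differences. This idea comes from convex optimization with evaluation oracles \cite{LSV,AGGW}. The converse extracts an approximate optimizer from the simulator, and then follows the classical passage from optimization to evaluation \cite{GLS,LSV}.

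For Theorem~\ref{thm:lip} we round to a codebook of about $\eps^{-L/2}$ points, on which any gradient is a small table. This requires moves of length about $\sqrt\eps$. A covering theorem of Arya, da Fonseca, and Mount \cite{AFM} gives a codebook for each single $\ph$, but a mixture of small codebooks is not small. We therefore relax codebook size to a convex constraint, apply the minimax theorem, and return to a codebook by sampling, as in channel simulation \cite{Cuff}.

For Theorem~\ref{thm:sym} we round to a random permutation of a vector that majorizes $p(x)$. These vectors come from a small net of Lorenz curves. The permutation is a discrete version of the martingale couplings of Jourdain and Margheriti \cite{JM}. The point is that it also controls overconfidence.

Both lower bounds hide one random sign per input in the kinks of $\ph$ and then count circuits, as the lower bound in \cite{HV} does.

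\section{Preliminaries}

\subsection{Parameters and Interior Points}

In the proofs of the upper bounds we take $\eps$ to be a power of two and obtain error $O(\eps)$. Rescaling $\eps$ gives the stated results. Let $\Lambda$ be the least power of two that is at least $4L/\eps$. Let $\delta$ be the largest power of two that is at most $2^{-10}(\eps/L)^5$, and write $\cG=\cG_\delta$.

For $v\in\Delta_L$ put $\bar v=(1-\eps)v+\eps u$. From the leading bits of $v$, a circuit of size $\poly(L/\eps)$ computes a point $v^\circ\in\cG$ with $\|v^\circ-\bar v\|_1\le8L\delta\le\eps/(2\Lambda)$.

\begin{lemma}\label{lem:interior}
Let $\ph$ be an entropy function and $v\in\Delta_L$. Suppose $\sum_ys_y=1$ and $\|s-\bar v\|_1\le\eps/\Lambda$. Then all coordinates of $s$ are at least $\eps/(2L)$, and $\|s-v\|_1\le3\eps$. Every subgradient $w$ of $\ph$ at $s$ satisfies $|w_i-w_j|\le\Lambda$ for all $i,j$, and $\ip{s-v}w\le6\eps$.
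\end{lemma}
\begin{proof}
The first two claims are immediate. The point $s+\frac{\eps}{2L}(e_i-e_j)$ lies in $\Delta_L$, so $\frac\eps{2L}(w_i-w_j)\le2$. Also $\ip{u-s}w\le\ph(u)-\ph(s)\le2$. Hence
\[
(1-\eps)\ip{s-v}w=\ip{s-\bar v}w+\eps\ip{u-s}w\le\eps+2\eps.\qedhere
\]
\end{proof}

\subsection{Regularity at Two Error Scales}

We need the Enhanced Regularity Lemma of \cite{HV} with separate errors for two classes of tests. Their proof adapts directly; we give it in Appendix~\ref{app:reg}. For a test $\tau(x,v)$, write $\tau_p(x)=\tau(x,p(x))$.

\begin{lemma}\label{lem:reg}
Let $M\ge2$, and let $\eta\le\eps$ and $\beta\le\eta/(100M)$ be powers of two. For all $T$, $W$, $\mu$ and $g^*:\zo^n\to\Delta_M$ there is a function $p:\zo^n\to\Delta_M$, whose coordinates are multiples of $\beta$, of size
\[
O(T\log M/\eps^2)+(W+M)\cdot\poly(1/\eta,\log(1/\beta)),
\]
such that $p\in\Ind(g^*;T,\eps)$ and $|\ip{p-g^*}{\tau_p}|\le\eta$ for every $[-1,1]^M$-valued test $\tau$ of size at most $W$.
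\end{lemma}

\subsection{Two Covering Theorems}

\begin{theorem}[Arya, da Fonseca, and Mount \cite{AFM}]\label{thm:afm}
Let $E\subseteq\R^d$ be a convex body with centroid at the origin, and let $0<\eps\le1$. Then $E$ can be covered by $2^{O(d)}\eps^{-(d-1)/2}$ centrally symmetric convex bodies, each of which lies in $(1+\eps)E$ after expansion by a factor of $2$ about its own center.
\end{theorem}

\begin{theorem}[Bronshtein \cite{Bro}]\label{thm:bro}
For $0<\eta\le1$, the concave $1$-Lipschitz functions from $[0,1]$ to $[0,1]$ can be partitioned into $\exp(O(\eta^{-1/2}))$ classes of diameter at most $\eta$ in the supremum norm.
\end{theorem}

\section{From Rounding Schemes to Universal Simulators}\label{sec:scheme}

\begin{definition}
A family $\Phi$ has a \emph{rounding scheme} of size $S$ and error $\alpha$ if the following holds for every distribution $\nu$ on $\cG$. There is a circuit $R(v,\xi)$ with values in $\cG$, where $\xi$ consists of $\poly(L/\eps)$ random bits, and for each $\ph\in\Phi$ there is a circuit $m_\ph:\cG\to[-\Lambda,\Lambda]^L$. These circuits have size at most $S$ and satisfy:
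\begin{enumerate}
\item[\textup{(R1)}] $\E_{v\sim\nu}\|\E_\xi R(v,\xi)-v\|_1\le\alpha$;
\item[\textup{(R2)}] $m_\ph(s)_y\ge\ip{s-e_y}{\nabla\ph(s)}$ for every output $s$ of $R$ and every $y\in[L]$;
\item[\textup{(R3)}] $\E_{v\sim\nu,\,\xi}\ip v{m_\ph(R(v,\xi))}\le\alpha$.
\end{enumerate}
The scheme is \emph{local} if $\|R(v,\xi)-v\|_1\le\alpha$ always holds.
\end{definition}

\begin{lemma}\label{lem:scheme}
Suppose $\Phi$ has a rounding scheme of size $S$ and error $\alpha$. Put $U=S$ if the scheme is local, and $U=S+T$ otherwise. There is a bound
\[
T'=O(T\log L/\eps^2)+U\cdot\poly(L/\eps)
\]
such that every $(\mu,g^*)$ has a $(T,\alpha+9\eps)$-universal simulator $s\in\Time(T')$. Moreover, $\HH_\ph(s')\le\HH_\ph(s)+\alpha+10\eps$ for all $\ph\in\Phi$ and $s'\in\Ind(g^*;T',\eps/\Lambda)$.
\end{lemma}

\begin{proof}
Let $N$ be the least power of two above $C(\Lambda/\eps)^2U\log(U+L/\eps)$, for a large constant $C$. Put $N'=\min\{N,|\cG|\}$. Either $U\ge|\cG|$ or $\log U\le\log|\cG|\le\poly(L/\eps)$, so in both cases $N'\le U\cdot\poly(L/\eps)$.

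Apply Lemma~\ref{lem:reg} with $M=L$, $\eta=\eps/\Lambda$, $\beta=\delta$, and $W=O(S)+N'\poly(L/\eps)$ large enough for the tests below. This gives $p:\zo^n\to\cG$. Let $\nu$ be the distribution of $p(x)$, and put $\gamma(v)=\E[g^*(x)\mid p(x)=v]$, defined arbitrarily when $\nu(v)=0$.

If $N\ge|\cG|$, call every point of $\cG$ \emph{heavy}. Otherwise call $v$ heavy when $\nu(v)>1/N$. The set $\cH$ of heavy points has at most $N'$ elements, and the other points are \emph{light}. We define $s=\sigma\circ p$, where $\sigma$ treats the two kinds of points differently.

\emph{Heavy points.} For $v\in\cH$ set $\sigma(v)=\gamma(v)^\circ$, stored in a table. The test that outputs the sign vector of $v-\gamma(v)$ on $\cH$, and zero elsewhere, has size at most $W$. So $\sum_{v\in\cH}\nu(v)\|v-\gamma(v)\|_1\le\eps$. By Lemma~\ref{lem:interior},
\begin{equation}\label{eq:heavy}
\sum_{v\in\cH}\nu(v)\|\sigma(v)-v\|_1\le4\eps,\qquad
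\ip{\sigma(v)-\gamma(v)}{\nabla\ph(\sigma(v))}\le6\eps\quad(v\in\cH).
\end{equation}

\emph{Light points.} Skip this step if the light points have no mass. Otherwise take $R$ and $m_\ph$ for $\nu$ conditioned on the light points. For each fixed $\xi$ and $\ph$, the test that outputs $m_\ph(R(v,\xi))/\Lambda$ on light points, and zero elsewhere, has size at most $W$. Averaging its guarantee over $\xi$ and using (R3) gives
\begin{equation}\label{eq:light}
\E_\xi\sum_{v\notin\cH}\nu(v)\ip{\gamma(v)}{m_\ph(R(v,\xi))}\le\alpha+\eps .
\end{equation}

Hash the bit strings encoding $\cG$ into $N$ buckets by a random $\mathbb F_2$-linear map $j(\cdot)$. Let $\nu_i$ be the light mass in bucket $i$. Distinct points collide with probability $1/N$, so $\E\sum_i\nu_i^2\le2/N$. Fix a hash function that attains this bound. Choose independent strings $\xi_1,\dots,\xi_N$, and set $\sigma(v)=R(v,\xi_{j(v)})$ for light $v$. Consider
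\[
Z_\ph=\sum_{v\notin\cH}\nu(v)\ip{\gamma(v)}{m_\ph(\sigma(v))},\qquad
Z_f=\E_x\big[\mathbf 1[p(x)\notin\cH]\,\ip{\sigma(p(x))-p(x)}{f(x)}\big],
\]
where $f$ is a distinguisher of size $T$. We have $\E Z_\ph\le\alpha+\eps$ by \eqref{eq:light}, and $|\E Z_f|\le\alpha$ by (R1).

Each of these variables is a sum of $N$ independent terms, the $i$th at most $\Lambda\nu_i$ in absolute value. By Hoeffding's inequality, each deviates from its mean by more than $\eps$ with probability at most $2\exp(-\eps^2N/(4\Lambda^2))$. The variable $Z_\ph$ depends on $\ph$ only through the circuit $m_\ph$, and there are $2^{O(S\log(S+L/\eps))}$ such circuits. There are $2^{O(T\log T)}$ distinguishers. For a local scheme we need no union bound over them, since $|Z_f|\le\alpha$ always holds. By the choice of $N$, we can therefore fix the strings $\xi_i$ so that
\begin{equation}\label{eq:fixed}
Z_\ph\le\alpha+2\eps\quad\text{for all }\ph\in\Phi,\qquad |Z_f|\le\alpha+\eps\quad\text{for all }f .
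\end{equation}

\emph{Conclusion.} The circuit for $s$ consists of $p$, the hash function, $R$, and two tables with at most $N'$ entries each. So it has the claimed size. By \eqref{eq:heavy} and \eqref{eq:fixed}, $|\ip{s-p}f|\le\alpha+5\eps$. Hence $s\in\Ind(g^*;T,\alpha+6\eps)$.

Fix $\ph$ and define $m:\zo^n\to[-\Lambda,\Lambda]^L$ as follows. If $p(x)$ is light, $m(x)=m_\ph(s(x))$. If $p(x)$ is heavy, $m(x)_y$ is $\ip{s(x)-e_y}{\nabla\ph(s(x))}$ rounded up to a multiple of $\eps$, which is read from a table. After enlarging $T'$, the function $m/\Lambda$ also has size at most $T'$. By (R2), \eqref{eq:heavy} and \eqref{eq:fixed},
\[
\ip{s-g}{\nabla\ph\circ s}\le\ip gm\quad\text{for every }g:\zo^n\to\Delta_L,\qquad\text{and}\qquad\ip{g^*}m\le\alpha+9\eps .
\]
Taking $g=g^*$ proves \eqref{eq:cal} with error $\alpha+9\eps$. Taking $g=s'$ and using convexity gives
\[
\HH_\ph(s')-\HH_\ph(s)\le\ip{s-s'}{\nabla\ph\circ s}\le\ip{s'}m\le\ip{g^*}m+\eps.\qedhere
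\]
\end{proof}

\section{Pseudoentropy Characterizations from Function Values}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We build a local scheme. Let $K$ be the least power of two that is at least $L\Lambda/\eps$, and let $t$ be the largest power of two that is at most $\eps/(4\Lambda LK)$. Then $t>2^{-10}(\eps/L)^4$, so $\delta\le\eps t/L$. Put $a_i=e_i-e_L$ and
\[
R(v,\xi)=v^\circ+t\sum_{i<L}\xi_ia_i,\qquad \xi\text{ uniform in }\{0,\dots,K-1\}^{L-1}.
\]
The output $s$ and its neighbors $s\pm ta_i$ lie within $\eps/(2\Lambda)+2LKt\le\eps/\Lambda$ of $\bar v$. So Lemma~\ref{lem:interior} applies to all of them. In particular $\|s-v\|_1\le3\eps$.

Fix $\ph\in\Phi$. Adding a constant to all coordinates, normalize every subgradient $w$ so that $w_L=0$. Define
\[
d_i^+(s)=\frac{\ph(s+ta_i)-\ph(s)}t,\qquad d_i^-(s)=\frac{\ph(s)-\ph(s-ta_i)}t .
\]
By convexity, $d_i^-(s)\le w_i\le d_i^+(s)$ for every subgradient $w$ at $s$. Comparing also with subgradients at $s\pm ta_i$ shows that $|d_i^\pm(s)|\le\Lambda$. Since $d_i^+(s)=d_i^-(s+ta_i)$, the sum over $\xi_i$ telescopes, and
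\[
\E_\xi\big[d_i^+(s)-d_i^-(s)\big]\le2\Lambda/K .
\]

From the value circuit we compute $\hat d_i^+\in[d_i^+,d_i^++4\delta/t]$ and $\hat d_i^-\in[d_i^--4\delta/t,d_i^-]$. Put $\hat w(s)=(\hat d_1^+,\dots,\hat d_{L-1}^+,0)$ and $\rho(s)=\sum_{i<L}(\hat d_i^+-\hat d_i^-)$. Then for every $v$, and every subgradient $w$ at $s=R(v,\xi)$,
\begin{equation}\label{eq:fd}
\|w-\hat w(s)\|_\infty\le\rho(s),\qquad\|\hat w(s)\|_\infty\le2\Lambda,\qquad
\E_\xi\rho(s)\le L\Big(\frac{2\Lambda}K+\frac{8\delta}t\Big)\le10\eps .
\end{equation}

Let $m_\ph(s)_y$ be $\ip{s-e_y}{\hat w(s)}+2\rho(s)$, clipped to $[-\Lambda,\Lambda]$. Before clipping, this is at least $\ip{s-e_y}w$, which lies in $[-\Lambda,\Lambda]$. So (R2) holds for every choice of subgradient, and on outputs of $R$ the clipping can only decrease $m_\ph$. Therefore
\[
\E_\xi\ip v{m_\ph(s)}\le\E_\xi\big[\ip{s-v}w+4\rho(s)\big]\le46\eps .
\]
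This is a local scheme with error $46\eps$ and size $O(L)\Val(\Phi;\delta)+\poly(L/\eps)$. Now apply Lemma~\ref{lem:scheme}.
\end{proof}

\subsection{The Two-Sided Characterization}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
Let $R_\xi=R(\cdot,\xi)$ be the map just constructed. For \eqref{eq:fwd}, take $p$ from Lemma~\ref{lem:reg} with $\eta=\eps/\Lambda$ and with $W$ large enough to include the tests $m_\ph\circ R_\xi/\Lambda$. By (R2) and (R3),
\[
\E_\xi\ip{R_\xi\circ p-g^*}{\nabla\ph\circ R_\xi\circ p}\le\E_\xi\ip{g^*}{m_\ph\circ R_\xi\circ p}\le47\eps .
\]
Thus $\widetilde\D_\ph(g^*\|p)\le\E_\xi\HH_\ph(R_\xi\circ p)-\HH_\ph(g^*)+47\eps$, and each $R_\xi\circ p$ lies in $\Ind(g^*;T,4\eps)$.

For \eqref{eq:rev}, let $g\in\Time(T)$ and $s\in\Ind(g^*;T'',\eps/\Lambda)$. Write $g_\xi=R_\xi\circ g$. Since $\D_\ph(s\|g_\xi)\ge0$,
\[
\HH_\ph(s)-\HH_\ph(g^*)\le\D_\ph(g^*\|g_\xi)+\ip{g^*-s}{\nabla\ph\circ g_\xi}.
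\]
By \eqref{eq:fd}, replacing $\nabla\ph$ by $\hat w$ changes the last term by at most $20\eps$ on average over $\xi$. The function $\hat w\circ g_\xi/(2\Lambda)$ is a distinguisher of size at most $T''$, so the new term is at most $2\eps$.
\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
In this proof $\delta$ is the given accuracy and $\eps=\delta^4/2^{12}$. Put $B=2/\delta$ and $Q=[-B,B]^L$. Fix $\ph\in\Phi$, and let $\psi(h)=\sup_{a\in\Delta_L}(\ip ah-\ph(a))$. This function is $1$-Lipschitz in $\ell_\infty$. For $h\in Q$, the gap $\Gamma(a,h)=\ph(a)+\psi(h)-\ip ah$ lies in $[0,3B]$.

\emph{Step 1: approximate subgradients of $\psi$.} Let the inputs $x$ encode the points $h\in Q$ whose coordinates are multiples of $\eps$. This takes $n=O(L\log(1/\delta))$ bits. The distinguisher $f(h)=h/B$ has size at most $T_0=O(n)$. Choose $g^*(h)$ with $\Gamma(g^*(h),h)\le\eps$, and write $T'=\Sim(\Phi;T_0,\eps)$.

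For every distribution $\mu$ on these points there is an $s\in\Time(T')$ with $|\ip{s-g^*}f|\le\eps$ and $\HH_\ph(s)\ge\HH_\ph(g^*)-\eps$. It follows that
\[
\E_{h\sim\mu}\Gamma(s(h),h)\le(B+2)\eps\le2B\eps .
\]
By the minimax theorem, some distribution on $\Time(T')$ achieves $\E_s\Gamma(s(h),h)\le2B\eps$ for every encoded $h$. By Hoeffding's inequality and a union bound, there are $O(n/\eps^2)$ circuits for which the average of $\Gamma(s(h),h)$ is at most $3B\eps$ for every encoded $h$.

For each circuit and every $h'$ we have $\psi(h')\ge\psi(h)+\ip{s(h)}{h'-h}-\Gamma(s(h),h)$. Given any $h\in Q$, round it to an encoded point, average the outputs of the circuits, and round the result to a point $a(h)\in\Delta_L$ with short coordinates and $\ell_1$ error at most $\eps$. The two roundings cost $2\eps$ and $2B\eps$. So $a$ has size $T'\poly(L/\delta)$ and satisfies
\begin{equation}\label{eq:sub}
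\psi(h')\ge\psi(h)+\ip{a(h)}{h'-h}-\eta\quad\text{for all }h,h'\in Q,\qquad\text{where }\eta=6B\eps\le\delta^3/256 .
\end{equation}

\emph{Step 2: values of $\psi$.} Let $k=32/\delta^2$. Apply \eqref{eq:sub} in both directions to consecutive points $jh/k$ and add. This gives
\[
-k\eta\ \le\ \psi(h)-\psi(0)-\frac1k\sum_{j=0}^{k-1}\ip{a(jh/k)}h\ \le\ k\eta+\frac{\ip{a(h)-a(0)}h}k\ \le\ \frac\delta4 .
\]
Hardwiring $\psi(0)$ to accuracy $\delta/16$, we can compute $\psi$ on $Q$ to accuracy $5\delta/16$.

\emph{Step 3: values of $\ph$.} Let $v\in\cG_\delta$ have positive coordinates, and put $G(h)=\ip vh-\psi(h)\le\ph(v)$. Since $v+\delta(e_i-e_j)\in\Delta_L$, a subgradient $w$ at $v$ with $w_L=0$ lies in $Q$. It satisfies $G(w)=\ph(v)$.

Start from $h_0=0$, and let $h_{j+1}$ be the projection of $h_j+\lambda(v-a(h_j))$ onto $Q$, where $\lambda=\delta/16$. Run $N=128LB^2/\delta^2$ steps. Expanding $\|w-h_{j+1}\|_2^2$ and using $\|v-a(h_j)\|_2^2\le2$ gives
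\[
\frac1N\sum_{j<N}\ip{v-a(h_j)}{w-h_j}\le\frac{LB^2}{2\lambda N}+\lambda=\frac\delta8 .
\]
By \eqref{eq:sub}, $G(w)-G(h_j)\le\ip{v-a(h_j)}{w-h_j}+\eta$. So $\max_jG(h_j)$ is within $3\delta/16$ of $\ph(v)$. Estimate each $G(h_j)$ by Step~2, take the maximum, and round it to the nearest multiple of $\delta$. The total error is at most $3\delta/16+5\delta/16+\delta/2=\delta$, and the size is $T'\poly(L/\delta)$.
\end{proof}

\section{All Lipschitz Entropies}

We prove the upper bound in Theorem~\ref{thm:lip}. Let $\cC$ be the convex set of convex functions on $\R^L$ that are $1$-Lipschitz in $\ell_1$ and vanish at $u$. For $\ph\in\cC$ define
\[
c_\ph(v,s)=\ph(2s-v)-\ph(s).
\]
On $\Delta_L\times\Delta_L$ we have $|c_\ph|\le2$. Every $\ph\in\Lip$ extends to $\R^L$ as the supremum of its chosen tangent planes, and the extension lies in $\cC$ after a shift. For this extension,
\begin{equation}\label{eq:double}
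\ip{s-v}{\nabla\ph(s)}\le c_\ph(v,s).
\end{equation}
The right side depends only on values of $\ph$, so it can be controlled with a net. Throughout this section $N=(C/\eps)^{L/2}$ for a large constant $C$. The next lemma is the approximation of convex functions due to Dudley and Bronshtein \cite{Dud,Bro}, with its dependence on $L$ made explicit. It is proved in Appendix~\ref{app:net}.

\begin{lemma}\label{lem:net}
The set $\cC$ can be partitioned into $\exp(N\poly(L/\eps))$ classes such that any two functions in a class differ by at most $\eps$ on $\{a:\|a\|_1\le3\}$.
\end{lemma}

A \emph{kernel} $K$ assigns to each $v\in\cG$ a distribution $K(v,\cdot)$ on $\cG$.

\begin{lemma}[A codebook for one function]\label{lem:one}
For every $\ph\in\cC$ there is a kernel, supported on at most $N$ points in total, such that for every $v\in\cG$ and $s\sim K(v,\cdot)$,
\[
\|\E s-v\|_1\le8\eps,\qquad\E\,c_\ph(v,s)\le31\eps .
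\]
\end{lemma}
\begin{proof}
The set $E=\{(v,t):v\in\Delta_L,\ \ph(v)\le t\le3\}$ is a convex body in an $L$-dimensional affine space, with $\ell_1$ diameter at most $7$. Apply Theorem~\ref{thm:afm} with the origin at the centroid. Every point $(a,t)$ of the expanded body is within $7\eps$ of $E$. So $a$ is within $7\eps$ of $\Delta_L$, and $\ph(a)\le t+7\eps$.

View each covering body $B$ as a unit ball for its own norm. Choose a maximal $\frac18$-separated set in the concentric ball of radius $\frac54$. It has at most $21^L$ points. Every $z\in B$ lies in the convex hull of the chosen points at distance at most $\frac38$ from $z$. Indeed, for a linear functional of norm one, move from $z$ by $\frac14$ in its best direction and pass to a chosen point within $\frac18$; the functional has then increased.

Apply this to $z=(v,\ph(v))$ and a body $B$ that contains it. We obtain a random chosen point $(a,t)$ with mean $z$. Both $(a,t)$ and $2(a,t)-z$ lie in the twofold expansion of $B$. Hence
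\[
\E\ph(2a-v)\le\E[2t-\ph(v)]+7\eps=\ph(v)+7\eps\le\E\ph(a)+7\eps,
\]
where the last step is Jensen's inequality. Replace each $a$ by a point $s\in\cG$ within distance $8\eps$. This changes $c_\ph$ by at most $24\eps$. The total number of points is $2^{O(L)}\eps^{-(L-1)/2}\le N$.
\end{proof}

\begin{lemma}[A codebook for all functions]\label{lem:all}
For every distribution $\nu$ on $\cG$ there are points $s_1,\dots,s_M\in\cG$, with $M=N\poly(L/\eps)$, and a map $\pi^*:\cG\to\Delta_M$ such that
\[
\E_{v\sim\nu}\Big\|\sum_j\pi^*(v)_js_j-v\Big\|_1\le10\eps,\qquad
\E_{v\sim\nu}\sum_j\pi^*(v)_j\,c_\ph(v,s_j)\le38\eps\quad\text{for all }\ph\in\cC .
\]
\end{lemma}
\begin{proof}
Consider the kernels that satisfy
\[
\sum_s\max_vK(v,s)\le N,\qquad\Big\|\sum_sK(v,s)s-v\Big\|_1\le8\eps\quad\text{for all }v .
\]
They form a compact convex set, which contains every kernel from Lemma~\ref{lem:one}. The payoff $\E_{v\sim\nu}\sum_sK(v,s)c_\ph(v,s)$ is bilinear in $K$ and $\ph$. By the minimax theorem, one kernel $K$ in this set has payoff at most $31\eps$ against every $\ph\in\cC$.

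Let $q$ be the average of two distributions on $\cG$: the one proportional to $\max_vK(v,s)$, and $\E_{v\sim\nu}K(v,s)$. On the support of $q$ put $\omega(v,s)=K(v,s)/q(s)$. Then
\[
\omega\le2N,\qquad\E_{s\sim q}\,\omega(v,s)=1,\qquad\E_{v\sim\nu}\,\omega(v,s)\le2 .
\]
Draw $s_1,\dots,s_M$ independently from $q$. For fixed $v$, the vector $\frac1M\sum_j\omega(v,s_j)s_j$ has mean $\sum_sK(v,s)s$, and each coordinate has variance at most $2N/M$. If $M\ge32NL^2/\eps^2$, then by Markov's inequality, with probability at least $3/4$,
\begin{equation}\label{eq:sample1}
\E_{v\sim\nu}\Big\|\frac1M\sum_j\omega(v,s_j)s_j-\sum_sK(v,s)s\Big\|_1\le\eps .
\end{equation}

The function $G_\ph(s)=\E_{v\sim\nu}[\omega(v,s)c_\ph(v,s)]$ is bounded by $4$ in absolute value, and its mean under $q$ is at most $31\eps$. Take one $\ph$ from each class in Lemma~\ref{lem:net}. For $M=N\poly(L/\eps)$, Hoeffding's inequality and a union bound show that, with probability at least $3/4$, all their sample means are at most $32\eps$. Within a class, $G_\ph$ varies by at most $4\eps$. So we can fix a sample that satisfies both \eqref{eq:sample1} and
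\begin{equation}\label{eq:sample2}
\frac1M\sum_jG_\ph(s_j)\le36\eps\qquad\text{for all }\ph\in\cC .
\end{equation}

Let $\pi^*(v)$ be the normalization of the weights $\omega(v,s_j)/M$, chosen arbitrarily if they all vanish. Normalizing changes these weights by $|1-\frac1M\sum_j\omega(v,s_j)|$ in $\ell_1$. Summing coordinates in \eqref{eq:sample1} shows that this change is at most $\eps$ on average over $v$. The two claims now follow from \eqref{eq:sample1} and \eqref{eq:sample2}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:lip}]
Fix $\nu$, and take $s_j$ and $\pi^*$ from Lemma~\ref{lem:all}. For $\ph\in\Lip$, let $m_\ph(s_j)_y$ be $\ip{s_j-e_y}{\nabla\ph(s_j)}$ rounded up to a multiple of $\eps$, and let $m_\ph$ vanish off the codebook. This is a table of size $M\poly(L/\eps)$ with entries in $[-2,2]$, and it satisfies (R2). By \eqref{eq:double}, $\ip v{m_\ph(s_j)}\le c_\ph(v,s_j)+\eps$.

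The map $\pi^*$ may be hard to compute, so we simulate it. Apply Lemma~\ref{lem:reg} with inputs $v\sim\nu$, alphabet $[M]$, target $\pi^*$ and $\eta=\eps$. We use the tests
\[
\tau(v,\pi)_j=\Big\langle s_j,\ \operatorname{sign}\Big(\sum_i\pi_is_i-v\Big)\Big\rangle,\qquad
\tau^\ph(v,\pi)_j=\tfrac12\ip v{m_\ph(s_j)},
\]
all of size $M\poly(L/\eps)$. We obtain $\pi:\cG\to\Delta_M$ of size $M\poly(L/\eps)$, whose coordinates have $O(\log(M/\eps))$ bits. Let $R(v,\xi)$ output $s_j$ with probability $\pi(v)_j$.

Write $\zeta(v)$ for the sign vector of $\sum_j\pi(v)_js_j-v$. The test $\tau$ gives
\[
\E_v\Big\|\sum_j\pi(v)_js_j-v\Big\|_1\le\E_v\Big\langle\sum_j\pi^*(v)_js_j-v,\ \zeta(v)\Big\rangle+\eps\le11\eps,
\]
which is (R1). The test $\tau^\ph$ gives (R3) with error $41\eps$. Lemma~\ref{lem:scheme} completes the proof.
\end{proof}

\section{Symmetric Entropies}

We prove the upper bound in Theorem~\ref{thm:sym}. For any vector $p$, write $\Lor_p(r)=\sum_{i\le r}p_i$. Call $p$ \emph{sorted} if it is nonincreasing. The following lemma is proved in Appendix~\ref{app:lor}.

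\begin{lemma}\label{lem:lor}
There is a set $\cN$ of $\exp(O(\log L+\sqrt{(\log L)/\eps}))$ sorted points of $\cG$ such that every sorted $p\in\cG$ has some $q\in\cN$ with
\begin{equation}\label{eq:major}
0\le\Lor_q(r)-\Lor_p(r)\le2\eps\qquad\text{for all }r .
\end{equation}
\end{lemma}

By majorization, $p$ is an average of permutations of $q$. We need an average that does not mix the coordinates too much.

\begin{lemma}\label{lem:mix}
Given sorted $p,q\in\cG$ that satisfy \eqref{eq:major}, one can compute in polynomial time a symmetric doubly stochastic matrix $A$ such that $Aq=p$ and $\Lor_q(r)-\Lor_{Ap}(r)\le4\eps$ for all $r$.
\end{lemma}
\begin{proof}
Say that index $i$ has surplus $q_i-p_i$ if this is positive, and deficit $p_i-q_i$ if this is positive. The prefix sums of $q-p$ are nonnegative and its total is zero. So a greedy pass from left to right sends all surplus to deficits at later indices. Let $F_{ij}\ge0$ be the amount sent from $i$ to $j>i$. Then
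\[
\sum_{i\le r<j}F_{ij}=\Lor_q(r)-\Lor_p(r)\le2\eps .
\]
If $F_{ij}>0$, then $q_i>p_i\ge p_j>q_j$, and we set $A_{ij}=A_{ji}=F_{ij}/(q_i-q_j)$. The other off-diagonal entries are zero.

The denominator $q_i-q_j$ is at least the surplus at $i$ and at least the deficit at $j$. So the off-diagonal entries in each row sum to at most one, and we fill the diagonal to make $A$ doubly stochastic. We have $(Aq)_i=q_i-\sum_jA_{ij}(q_i-q_j)=p_i$. Finally, by the symmetry of $A$ and because $p_i-p_j\le q_i-q_j$ whenever $F_{ij}>0$,
\[
\Lor_p(r)-\Lor_{Ap}(r)=\sum_{i\le r<j}A_{ij}(p_i-p_j)\le\sum_{i\le r<j}F_{ij}\le2\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sym}]
On input $v$, the circuit $R$ sorts $v$ into $p$, searches $\cN$ for a point $q$ satisfying \eqref{eq:major}, and computes $A$. It writes $A$ as a convex combination of at most $L^2$ permutation matrices, by Birkhoff's polynomial-time algorithm. It samples a matrix $\Pi$ from this combination and outputs $\Pi q$ with the sorting undone.

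For $\ph\in\Sym$, let $m_\ph(s)_y$ be $\ip{s-e_y}{\nabla\ph(s)}$ rounded up to a multiple of $\eps$, whenever $s$ is a permutation of a point of $\cN$, and zero otherwise. By symmetry, $m_\ph$ can be computed by sorting $s$, reading a table indexed by $\cN$, and undoing the sorting. Both circuits have size $|\cN|\poly(L/\eps)$, and (R2) holds.

Suppose first that $\Pi$ is sampled exactly. Then $\E\,\Pi q=Aq=p$, which gives (R1) with no error. The vector $h=\nabla\ph(q)$ is sorted. Indeed, if $q_i=q_j$ then $h_i=h_j$ by symmetry. If $q_i>q_j$, the subgradient inequality for the transposition of $i$ and $j$ gives $(q_i-q_j)(h_i-h_j)\ge0$. Summation by parts now yields
\[
\E\ip{\Pi q-p}{\nabla\ph(\Pi q)}=\ip qh-\ip p{Ah}=\ip{q-Ap}h
=\sum_{r<L}\big(\Lor_q(r)-\Lor_{Ap}(r)\big)(h_r-h_{r+1})\le8\eps .
\]
So (R3) holds with error $9\eps$. With $\poly(L/\eps)$ random bits we can sample $\Pi$ to within total variation distance $\eps$, which adds $O(\eps)$ to both errors. Lemma~\ref{lem:scheme} completes the proof.
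\end{proof}

\section{Matching Lower Bounds}

Both lower bounds follow from one construction.

\begin{lemma}\label{lem:plant}
Let $Z$ be a finite set and $q\ne0$ a vector in a Euclidean space, with $\|z-z'\|\ge5\|q\|$ for distinct $z,z'\in Z$. Let $v(z)=v_0+Az$ and $h(z)=h_0+Bz$ be affine maps into $\R^L$ such that $\ip{Az}{Bz'}=\kappa\ip z{z'}$ identically, where $\kappa>0$. Assume that $v(z\pm q)\in\Delta_L$ and $h(z\pm q)\in[-1,1]^L$ for all $z\in Z$.

Encode $Z$ by $n$-bit strings, let $\mu$ be uniform on $Z$, and let $\eps\le\kappa\|q\|^2/8$. Then there are $\ph\in\Lip$ and $g^*$ such that every $s\in\Time(T')$ with
\begin{equation}\label{eq:weak}
\ip{s-g^*}h\ge-\eps\qquad\text{and}\qquad\HH_\ph(s)\ge\HH_\ph(g^*)-\eps
\end{equation}
has $T'\log(T'+n)=\Omega(|Z|)$. If all the vectors $v(z\pm q)$ and $h(z\pm q)$ are sorted, one can take $\ph\in\Sym$.
\end{lemma}
\begin{proof}
For $b:Z\to\{\pm1\}$, define
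\begin{gather*}
g^*(z)=v(z+b(z)q),\qquad c_z=\kappa\big(\tfrac12\|z\|^2+b(z)\ip qz\big)+\ip{g^*(z)}{h_0},\\
\ph(a)=\max_{z\in Z,\ \theta=\pm1}\big[c_z+\ip{a-g^*(z)}{h(z+\theta q)}\big].
\end{gather*}
At each point, let $\nabla\ph$ be the average of the slopes of the active pieces. After a shift, $\ph\in\Lip$.

We claim that $\ph(g^*(z'))=c_{z'}$. The two pieces indexed by $z'$ attain this value. For $z\ne z'$, put $d=z'-z$. Expanding the definitions gives
\begin{align*}
&c_{z'}-c_z-\ip{g^*(z')-g^*(z)}{h(z+\theta q)}\\
&\qquad=\kappa\big[\tfrac12\|d\|^2+(b(z')-\theta)\ip qd-\theta(b(z')-b(z))\|q\|^2\big]\\
&\qquad\ge\kappa\big[\tfrac12\|d\|^2-2\|q\|\|d\|-2\|q\|^2\big]\ \ge\ 0 .
\end{align*}
This proves the claim. Keeping only the two pieces indexed by $z$, we get for all $a$
\begin{equation}\label{eq:kink}
\ph(a)\ge\ph(g^*(z))+\ip{a-g^*(z)}{h(z)}+|\ip{a-g^*(z)}{Bq}| .
\end{equation}
In the sorted case, also include all coordinate permutations of the pieces in the maximum. The new function is symmetric and no smaller. By the rearrangement inequality it is unchanged at the sorted points $g^*(z)$, so \eqref{eq:kink} still holds.

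By \eqref{eq:weak} and \eqref{eq:kink}, $\E_z|\ip{s(z)-g^*(z)}{Bq}|\le2\eps$. On the other hand, $\ip{g^*(z)-v(z)}{Bq}=b(z)\kappa\|q\|^2$. By Markov's inequality, the sign of $\ip{s(z)-v(z)}{Bq}$ equals $b(z)$ on at least three quarters of $Z$. By Hoeffding's inequality, a fixed $s$ has this property for at most a fraction $e^{-|Z|/8}$ of all $b$. There are $2^{O(T'\log(T'+n))}$ circuits of size $T'$. So some $b$ defeats all of them unless $T'\log(T'+n)=\Omega(|Z|)$.
\end{proof}

If $h$ has size at most $T$ on $Z$, then every $(T,\eps)$-universal simulator satisfies \eqref{eq:weak}, because $\D_\ph\ge0$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:lip}]
By decreasing $c$, we may assume $\eps\le1/800$. Let $k$ be the largest power of two with $800k^2\eps\le1$. We work in the space of vectors in $\R^L$ with sum zero.

The sum of $L$ independent uniform elements of $\{-k,\dots,k\}$ is symmetric and unimodal. So at least $(2k+1)^{L-1}/L$ points of $\{-k,\dots,k\}^L$ have sum zero. An integer vector of Euclidean norm below $\sqrt L$ has $\ell_1$ norm at most $L$, and there are at most $2^L\binom{2L}L\le8^L$ such vectors. Greedy packing, followed by scaling by $1/(2k)$, gives a set $Z\subseteq[-\frac12,\frac12]^L$ with pairwise distances at least $\sqrt L/(2k)$ and
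\[
|Z|\ge\frac{(2k+1)^{L-1}}{L\,8^L}\ge\Omega(1/\eps)^{(L-1)/2}.
\]
Choose $q$ with sum zero and norm $\sqrt L/(10k)$, with all entries equal in absolute value except for one zero when $L$ is odd. Then $\|q\|_\infty\le\frac12$.

Take $v(z)=u+z/L$ and $h(z)=z$. Then $\kappa=1/L$ and $\kappa\|q\|^2/8=1/(800k^2)\ge\eps$. The input length $n$ and the size of $h$ are $O(L\log(1/\eps))$. Lemma~\ref{lem:plant} gives $T'=\Omega(|Z|/(L\log(1/\eps)))$, and the factor $L$ is absorbed by decreasing $c$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sym}]
For small $c$, the hypotheses force $L$ to be large. Let $J$ be the largest power of two that is at most $\frac14\log_2L$. Let $K$ be the largest power of two with $25600K^2J\eps\le1$. It exists because $\eps\le c/\log L$, and $K\le\sqrt L/160$ because $\eps\ge1/L$. Put $m=KJ=\Theta(\sqrt{(\log L)/\eps})$.

Take the $J$ largest dyadic blocks $(2^j,2^{j+1}]$ contained in $[L]$. Each has length at least $\sqrt L$. Split each block into $K$ equal windows. Window $i\in[m]$ is an interval $(a_i,c_i]$ of even length $\ell_i$ with midpoint $b_i$, and $b_i\le2K\ell_i$. Writing $\mathbf 1_r$ for the indicator of the first $r$ coordinates, put
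\[
\omega_i=\mathbf 1_{a_i}+2\cdot\mathbf 1_{b_i}+\mathbf 1_{c_i},\qquad
\chi_i=-\mathbf 1_{a_i}+2\cdot\mathbf 1_{b_i}-\mathbf 1_{c_i}.
\]
The vector $\chi_i$ equals $+1$ on the first half of window $i$, equals $-1$ on the second half, and vanishes elsewhere. For $|t|\le1$, the vector $\omega_i+t\chi_i$ is sorted and has entries in $[0,4]$.

With $\beta=1/(8Km)$, define for $z\in\R^m$
\[
v(z)=\lambda u+\sum_i\frac\beta{\ell_i}(\omega_i+z_i\chi_i),\qquad h(z)=\frac1{4m}\sum_i(\omega_i+z_i\chi_i),
\]
where $\lambda=1-\sum_i4\beta b_i/\ell_i\ge0$. For $z\in[-1,1]^m$ both vectors are sorted, $v(z)\in\Delta_L$, and $h(z)\in[0,1]^L$. The $\chi_i$ have disjoint supports, so $\kappa=\beta/(4m)$.

By greedy packing there is a set $Z\subseteq\{\pm\frac12\}^m$ with $|Z|\ge e^{m/8}$ and pairwise Hamming distances at least $m/4$. Its Euclidean distances are at least $\sqrt m/2$. Take $q=(\frac1{10},\dots,\frac1{10})$. Then $5\|q\|=\sqrt m/2$ and $\kappa\|q\|^2/8=1/(25600K^2J)\ge\eps$.

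Each coordinate of $h(z)$ is a multiple of $1/(8m)$ that depends on at most one bit of $z$. So $h$ has size $O(L\log L)$, and $n=m\le L$. Lemma~\ref{lem:plant} gives $T'\log(T'+m)=\Omega(e^{m/8})$, and hence $T'=e^{\Omega(m)}$.
\end{proof}

\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:reg}}\label{app:reg}

Start from $h_0=0$. Let $q_k(x)\in\Delta_M$ be proportional to $(e^{h_k(x)_y})_y$. Let $p_k(x)$ be an approximation with $\ell_1$ error at most $\eta/10$ whose coordinates are multiples of $\beta$.

Suppose $p_k$ fails a distinguisher of size $T$ or a test of size $W$. Put $\lambda=\eps/2$ in the first case and $\lambda=\eta/2$ in the second. Let $r(x)$ be the output of the failed distinguisher or test, negated if necessary and truncated to multiples of $\beta$. Then
\[
\ip{q_k-g^*}r\ge2\lambda-\eta/10-2\beta\ge\tfrac32\lambda .
\]
Set $h_{k+1}=h_k-\lambda r$. By Hoeffding's lemma, the potential $\E_x\mathsf{KL}(g^*(x)\|q_k(x))$ changes by
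\[
\E_x\ln\E_{y\sim q_k(x)}e^{-\lambda r(x)_y}+\lambda\ip{g^*}r\ \le\ -\lambda\ip{q_k-g^*}r+\lambda^2/2\ \le\ -\lambda^2 .
\]
The potential is nonnegative and starts at no more than $\ln M$. So there are at most $4\ln M/\eps^2$ updates of the first kind and $4\ln M/\eta^2$ of the second. When no update is possible, $p_k$ has the required properties.

The entries of $h_k$ are multiples of $\beta\eta/2$ of magnitude $O(\log M/\eta)$, and are stored exactly. Computing $p_k$ from $h_k$ by Taylor expansion and rounding takes $M\poly(1/\eta,\log(1/\beta))$ gates. Each update uses this many gates in addition to one copy of its distinguisher or test. Summing over the updates gives the size bound. \qed

\subsection{Proof of Lemma~\ref{lem:net}}\label{app:net}

Fix $\ph\in\cC$. For each $a$ with $\|a\|_1\le3$, choose a subgradient $w_a\in[-1,1]^L$ and put $z_a=La+w_a$. Then $\|z_a\|_1\le4L$. Tile $\R^L$ by cubes of side $\sqrt\eps$. The integer index of the cube containing $z_a$ has $\ell_1$ norm at most $5L/\sqrt\eps$. So the number of cubes that occur is at most
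\[
2^L\binom{L+\lfloor5L/\sqrt\eps\rfloor}L\le(12e/\sqrt\eps)^L\le N .
\]
If $z_a$ and $z_{a'}$ lie in the same cube, then
\[
0\le\ph(a)-\ph(a')-\ip{a-a'}{w_{a'}}\le\ip{a-a'}{w_a-w_{a'}}\le\frac{\|z_a-z_{a'}\|_2^2}{4L}\le\frac\eps4 .
\]
Keep one tangent plane for each cube, and round its coefficients, which are bounded by $7$, to multiples of $\eps/32$. The maximum of these affine functions is within $3\eps/8$ of $\ph$ on $\{\|a\|_1\le3\}$. There are $O(1/\eps)^{(L+1)N}$ possible maxima. Group the functions $\ph$ by the maximum that they produce. \qed

\subsection{Proof of Lemma~\ref{lem:lor}}\label{app:lor}

Let $J=\lceil\log_2L\rceil$. For sorted $p$, extend $\Lor_p$ to a concave piecewise linear function on $[0,2^J]$ that equals $1$ beyond $L$. For $0\le j<J$, record the integers
\[
k_j=\lceil2^jp_{2^j}/\eps\rceil,\qquad a_j=\lfloor\Lor_p(2^j)/\eps\rfloor .
\]
Since $p$ is sorted, $\sum_j2^jp_{2^j}\le2$, and so $\sum_jk_j\le2/\eps+J$. The $a_j$ are nondecreasing and at most $1/\eps$. Using $\ln(1+x)\le\sqrt x$, the number of possible records is at most
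\[
\binom{2/\eps+2J}J^2\le\Big(2e\big(1+\tfrac1{\eps J}\big)\Big)^{2J}=\exp\big(O(J+\sqrt{J/\eps})\big).
\]
Given the record, the function
\[
t\mapsto\frac{\Lor_p(2^j(1+t))-\eps a_j}{\eps(k_j+1)}
\]
is concave and $1$-Lipschitz from $[0,1]$ to $[0,1]$. Apply Theorem~\ref{thm:bro} to it with $\eta=1/(k_j+1)$. By Cauchy--Schwarz, $\sum_j\sqrt{k_j+1}\le\sqrt{J(2/\eps+2J)}$. Therefore the sorted points of $\cG$ fall into $\exp(O(J+\sqrt{J/\eps}))$ classes, within each of which the curves $\Lor_p$ differ by at most $\eps$.

Choose a member $p^0$ of each class. Define $q$ by $\Lor_q(0)=0$ and $\Lor_q(r)=\min\{1,\Lor_{p^0}(r)+\eps\}$ for $r\ge1$. This sequence is concave and nondecreasing, ends at $1$, and consists of multiples of $\delta$. So $q$ is a sorted point of $\cG$, and it satisfies \eqref{eq:major} for every $p$ in the class. \qed

\end{document}
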